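\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\FF}{\widetilde{\mathfrak F}}
\newcommand{\zz}{\mathbf z}
\newcommand{\ww}{\mathbf w}
\newcommand{\qq}{\mathbf q}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\begin{document}

\title[The least number of moments determining a polygon]
{The least number of harmonic and anti-harmonic moments determining a generic plane polygon}
\author{Claude}
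\date{Autonomous unpublished manuscript}
\keywords{harmonic moments, polygons, shape from moments, rational identifiability}
\subjclass[2020]{Primary 44A60; Secondary 14E05, 31A25}

\begin{abstract}
We show that a generic plane $n$-gon is determined by its harmonic moments of
orders $0,\dots,n$, and that the least number of moments generating the field
of all harmonic and anti-harmonic moments of $n$-gons is exactly $2n+1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Basic notions and background}

The \emph{harmonic} and \emph{anti-harmonic moments} of a polygon
$P\subset\bC$ are the numbers
\[
 m_k=\iint_P z^k\,dx\,dy,\qquad \bar m_k=\iint_P\bar z^k\,dx\,dy,
 \qquad k=0,1,\dots.
\]
They carry the same information as the logarithmic potential of $P$ near
infinity. Two different polygons can share all of them \cite{BS,PS}, so it is
natural to ask how many moments determine a \emph{generic} $n$-gon.

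The known answers rest on Prony's method. Starting from a formula of P.~Davis
\cite{Da}, P.~Milanfar, G.~Verghese, W.~Karl and A.~Willsky \cite{MVKW}
recovered the vertices of an $n$-gon from $m_0,\dots,m_{2n-3}$. For the
analogous theory of axial moments of polytopes see \cite{GLPR,KSS} and the
recent paper \cite{Sh}. Yu.~Burman, R.~Fr\"oberg and B.~Shapiro
\cite[Theorem~1.9]{BFS} proved that the field of all harmonic and
anti-harmonic moments of $n$-gons is generated by the $4n-5$ moments of orders
at most $2n-3$. We are not aware of a later improvement of this bound.

On the other hand, an $n$-gon has $2n$ real parameters, while
$m_0,\dots,m_d$ amount to $2d+1$ real numbers. Hence one has to go at least
up to the order $d=n$. Our aim is to prove that this order is enough.

\subsection{The main object: moments of complex polygons}

As in \cite{BFS}, we treat $z_j$ and $\bar z_j$ as independent variables, and
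we write $w_j$ for the latter. Thus an \emph{$n$-gon}, $n\ge3$, over a field
containing $\bC$ is any sequence $P$ of points $(z_j,w_j)$, $j\in\bZ_n$. We
call $z_j$ the \emph{abscissa} and $w_j$ the \emph{height} of the $j$-th
vertex. The group $\bZ_n$ acts by cyclic shifts of the vertices.

Let $[x_0,\dots,x_r]F$ denote the divided difference of a polynomial $F(t)$.
Thus $[x_0,\dots,x_r]t^k$ is the complete symmetric polynomial
$h_{k-r}(x_0,\dots,x_r)$. Put
\begin{equation}\label{eq:nu}
\begin{aligned}
 \nu_P(F)&=\sum_j(w_{j+1}-w_j)\,[z_j,z_{j+1}]F,&\qquad \nu_k(P)&=\nu_P(t^k),\\
 \bar\nu_P(G)&=\sum_j(z_{j+1}-z_j)\,[w_j,w_{j+1}]G,& \bar\nu_k(P)&=\bar\nu_P(t^k).
\end{aligned}
\end{equation}
For an ordinary polygon oriented counterclockwise, Stokes' formula gives
$\binom k2m_{k-2}=\frac i4\nu_k$, and $\bar\nu_k$ is the complex conjugate of
$\nu_k$. Up to a constant factor these are the normalized moments of
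\cite[Theorem~1.6]{BFS}. Those with $k\le1$ vanish, and $\bar\nu_2=-\nu_2$.
Let $\FF_n\subset\bC(\zz,\ww)$ be the field generated over $\bC$ by all the
$\nu_k$ and $\bar\nu_k$.

\subsection{Main results about the generators}

\begin{theorem}\label{Th:Main}
For every $n\ge3$,
\[
 \FF_n=\bC(\nu_2,\nu_3,\bar\nu_3,\dots,\nu_{n+2},\bar\nu_{n+2})
      =\bC(\zz,\ww)^{\bZ_n}.
\]
The ideal of relations between these $2n+1$ generators is principal.
\end{theorem}

The transcendence degree alone would allow one generator less. This does not
happen, even if moments of arbitrarily high orders are admitted.

\begin{theorem}\label{Th:Min}
For every $n\ge3$, no $2n$ of the moments $\nu_k,\bar\nu_k$ generate $\FF_n$.
\end{theorem}

Theorem~\ref{Th:Main} has the following consequences. Let $A_n$ be the
$\bC$-algebra generated by the $2n+1$ moments in its statement.

\begin{corollary}\label{Cr:Ring}
There is a nonzero $\Delta_n\in A_n$ with the following properties.
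\begin{enumerate}
\item $A_n[1/\Delta_n]=\bC[\zz,\ww]^{\bZ_n}[1/\Delta_n]$. In particular, every
moment is an element of $A_n$ divided by a power of $\Delta_n$.
\item An ordinary $n$-gon on which $\Delta_n\ne0$ is determined by
$m_0,\dots,m_n$ among all polygons with at most $n$ vertices.
\end{enumerate}
\end{corollary}

The polygons in (ii) form an open dense set of full measure. That powers of a
single polynomial suffice as denominators was conjectured in
\cite[Remark~3.6]{BFS}.

\begin{corollary}\label{Cr:Galois}
Let $H=\bC(\zz,\ww)^{S_n\times S_n}$. For every $n\ge3$ one has
$\FF_n=H(\nu_3)$ and $[\FF_n:H]=n!\,(n-1)!$. The Galois closure of this
extension is $\bC(\zz,\ww)$, with the group $S_n\times S_n$.
\end{corollary}

\begin{remark}
For odd $n$ this degree, and hence the equality
$\FF_n=\bC(\zz,\ww)^{\bZ_n}$, is contained in \cite[Theorem~1.9(iii)]{BFS}.
For even $n$ that assertion gives $\FF_n=H(\nu_2)$ and the degree
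$2((n-1)!)^2$, which needs a correction; see Section~\ref{sec:ex}.
\end{remark}

The proof of Theorem~\ref{Th:Main} starts from an idea familiar in the theory
of secant varieties, see e.g.\ \cite{CC}: two preimages of a generic point of
a hypersurface give the same tangent hyperplane. We let one of the two
polygons tend to a \emph{ladder}, a polygon whose vertices come in pairs of
equal height. The common hyperplane and a count of transcendence degrees then
prevent the other polygon from escaping to infinity, and force its limiting
heights to be constants. What remains is a problem in $n$ variables, which we
solve by induction.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the tools
and Section~\ref{sec:ladders} treats ladders. Theorem~\ref{Th:Main} and its
corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{Th:Min} in
Section~\ref{sec:min}. The last two sections contain examples and open
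questions.

\section{Tangent hyperplanes and degenerations}\label{sec:prelim}

\subsection{Divided differences}

The functionals \eqref{eq:nu} are additive when a polygon is cut along a
diagonal. For a triangle they are given by the classical formula
(cf.\ \cite{Da})
\begin{equation}\label{eq:tri}
 \nu_P=D\,[z_1,z_2,z_3],\qquad \bar\nu_P=-D\,[w_1,w_2,w_3],\qquad
 D=\det(\mathbf 1,\zz,\ww).
\end{equation}
We need two elementary facts. The first holds for $\bar\nu_P$ and the heights
as well. The second expresses the non-vanishing of the Wronskian of two
linearly independent polynomials.
\begin{itemize}
\item[(A)] The functional $\nu_P$ kills all multiples of $\prod_j(t-z_j)$. If
a polynomial $M$ satisfies $[x_1,x_2,x_3](t^iM)=0$ for $i=0,1,2$, then it is
divisible by $(t-x_1)(t-x_2)(t-x_3)$.
\item[(B)] A double zero at a generic point imposes $\min(2,d)$ independent
conditions on a $d$-dimensional space of polynomials.
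\end{itemize}

Set $\Phi_F(x,y)=\bigl([x,x,y]F,\,[x,y,y]F\bigr)$. For $x\ne y$ this vector
vanishes if and only if the graph of $F$ has the same tangent line at $x$ and
$y$. For $x=y$ it vanishes if and only if $F''(x)=0$. Writing
$T(t)=[a,a,a,t]F$, one has
\begin{equation}\label{eq:T}
 \left.\frac{\Phi_F(a,x)-\Phi_F(b,x)}{a-b}\right|_{b=a}
 =\bigl(2T(x),\ T(x)+(x-a)T'(x)\bigr).
\end{equation}
This is zero exactly when $T$ has a double zero at $x$. Note that $T=0$ only
if $\deg F\le2$.

We say that a pair of polynomials $(F,G)$ \emph{balances} the edge from
$(z,w)$ to $(z',w')$ if $\Phi_F(z,z')=\Phi_G(w,w')$. It balances a polygon if
it balances all its edges.

\begin{lemma}\label{Lm:Bal}
Suppose that no three consecutive vertices of $P$ are collinear. The
differential of the function $P\mapsto\nu_P(F)+\bar\nu_P(G)$ vanishes at $P$
if and only if $(F,G)$ balances $P$.
\end{lemma}

\begin{proof}
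Put $E_j^\pm=[z_j,z_j,z_{j\pm1}]F-[w_j,w_j,w_{j\pm1}]G$. Using
$[x,y]F=F'(x)+(y-x)[x,x,y]F$ and the same identity for $G$, one finds that the
derivatives in $z_j$ and $w_j$ are
\[
 (w_{j+1}-w_j)E_j^++(w_j-w_{j-1})E_j^-,\qquad
 -(z_{j+1}-z_j)E_j^+-(z_j-z_{j-1})E_j^-.
\]
By the hypothesis, both vanish if and only if $E_j^+=E_j^-=0$.
\end{proof}

\subsection{Degenerations}

To describe limits we use non-archimedean absolute values trivial on $\bC$.
Such an absolute value extends to any larger field. An element $x$ is
\emph{bounded} if $|x|\le1$, and then $x^\circ$ denotes its residue. The
symbol $o(1)$ stands for an element of absolute value less than $1$. Vectors
carry the maximum norm.

\begin{lemma}\label{Lm:Hensel}
Let $\Theta$ be a polynomial map with complex coefficients. Let
$\mathbf x,\mathbf x'$ be bounded vectors with the same residue, at which
$d\Theta$ is injective. If $\Theta(\mathbf x)=\Theta(\mathbf x')$, then
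$\mathbf x=\mathbf x'$.
\end{lemma}

\begin{proof}
Taylor's formula gives
$\|\Theta(\mathbf x')-\Theta(\mathbf x)\|=\|\mathbf x'-\mathbf x\|$.
\end{proof}

Call a vertex \emph{near} if its abscissa is bounded, and \emph{far}
otherwise. An edge is near if both its ends are. Let $\nu_P^{\rm near}$ be the
part of the first sum in \eqref{eq:nu} taken over the near edges.

\begin{lemma}\label{Lm:Near}
Let $P$ be an $n$-gon with $r$ near vertices and with bounded
$\nu_2,\dots,\nu_{n+2}$. Suppose that $|w_{j+1}-w_j|\le1$ on the near edges,
and that $|w_{j+1}-w_j|<|z_{j+1}-z_j|$ on the edges with exactly one near end.
Then
\[
 \nu_k(P)=\nu_P^{\rm near}(t^k)+o(1)\qquad\text{for } 0\le k\le r+2.
\]
\end{lemma}

\begin{proof}
Let $U(t)=\prod(1-t/z_j)$, the product being taken over the far vertices. All
coefficients of $U-1$ are $o(1)$ and $\deg t^kU\le n+2$, so
$\nu_P(t^kU)=\nu_k(P)+o(1)$. Now compute $\nu_P(t^kU)$ edge by edge. An edge
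with two far ends contributes $0$. An edge with a near end $(z,w)$ and a far
end $(z',w')$ contributes $\pm z^kU(z)(w'-w)/(z'-z)=o(1)$. The near edges
contribute $\nu_P^{\rm near}(t^k)+o(1)$.
\end{proof}

\section{Ladders}\label{sec:ladders}

Put $p=\lfloor n/2\rfloor$. An \emph{$n$-ladder} is an $n$-gon with the
heights $w_j=(p-|p-j|)^2$, $0\le j<n$. For $n=3,4,5$ these are $(0,1,0)$,
$(0,1,4,1)$ and $(0,1,4,1,0)$. A ladder is \emph{generic} if its abscissas are
algebraically independent over $\bC$. No three consecutive vertices of a
generic ladder are collinear.

\subsection{The tangent hyperplane at a ladder}

\begin{lemma}\label{Lm:Conormal}
Let $F$ and $G$ have degrees at most $n+2$, with $t^3\mid F$ and $t^2\mid G$.
If $(F,G)$ balances a generic $n$-ladder, then $F=0$ and $G$ is a scalar
multiple of
\[
 G_0(t)=t^{n-2p}\prod_{i=0}^p(t-i^2)^2,\qquad \deg G_0=n+2.
\]
\end{lemma}

\begin{proof}
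Let $a_i=z_i$ and $b_i=z_{2p-i}$ be the abscissas at the height $i^2$. Thus
$a_p=b_p$, and $a_0=b_0$ for even $n$. Comparing edges with the same heights,
we get
\begin{equation}\label{eq:rungs}
 \Phi_F(a_i,a_{i+1})=\Phi_F(b_i,b_{i+1}),\qquad 0\le i<p.
\end{equation}
For odd $n$ the horizontal edge gives in addition $[a_0,a_0,b_0,b_0]F=0$. We
claim that these $n$ linear equations for $F$ are independent.

It suffices to check this after dividing the pair \eqref{eq:rungs} with
$i=p-1$ by $a_{p-1}-b_{p-1}$ and specializing $a_{p-1}=b_{p-1}=a$. By
\eqref{eq:T}, this pair then says that $T=[a,a,a,t]F$ has a double zero at
$a_p$. For $n=3$ the remaining equation is $T(a)=0$, and $\deg T\le2$. For
$n=4$ we divide the other pair too and get a double zero at $a_0$, while
$\deg T\le3$. In both cases $T=0$, so $F=0$. For $n\ge5$ the remaining
equations are those of a generic $(n-2)$-ladder. They are independent by
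induction, and so define a two-dimensional space of polynomials $F$. This
space does not depend on $a_p$, and (B) proves the claim.

Hence $F=0$, and $\Phi_G$ vanishes on all the edges. So $G$ has a double zero
at each $i^2$, and a triple zero at $0$ if $n$ is odd.
\end{proof}

\subsection{Coordinates on the space of ladders}

Let $u,a,v,b$ be the abscissas of a $4$-ladder, in this order. Then
\begin{equation}\label{eq:four}
 \nu_P=(a-b)\bigl([a,b,u]+3[a,b,v]\bigr),\qquad
 \bar\nu_P=-4(a-b)\,[0,1,4].
\end{equation}
Write $u=\mu+3\eps$, $v=\mu-\eps$, $s_2=\eps^2$, $s_3=\eps^3$. If
$\deg F\le6$ and $[a,b,t]F=\sum\phi_i(t-\mu)^i$, then
\begin{equation}\label{eq:chart4}
 \nu_P(F)=(a-b)\bigl(4\phi_0+12s_2\phi_2+24s_3\phi_3+84s_2^2\phi_4\bigr).
\end{equation}
This expresses $\nu_2,\dots,\nu_6$ as polynomials in $(a,b,\mu,s_2,s_3)$.

Now let $n\ge5$, and let $P$ be an $n$-gon with heights in $\bC$. A
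\emph{spike} of $P$ is a triple of consecutive vertices
$(a,\omega),(x,\omega+\eta),(b,\omega)$ with $\eta\ne0$. Put $D=\eta(a-b)$,
and let $Q$ be the $(n-2)$-gon obtained by deleting the last two of these
vertices. Cutting off the spike and using \eqref{eq:tri}, we get
\begin{equation}\label{eq:spike}
 \nu_k(P)=\nu_k(Q)+D\,h_{k-2}(a,x,b)+Dc_k,\qquad
 \bar\nu_k(P)=\bar\nu_k(Q)+Dc_k^*,
\end{equation}
where $c_k,c_k^*$ are complex polynomials in the abscissas other than $x$.

An $n$-ladder has a spike at the top, with $\eta=2p-1$, and then $Q$ is an
$(n-2)$-ladder. Let $\qq$ be the vector of abscissas of $Q$. For
$e\in\{n-1,n\}$ introduce coordinates $(\qq,\xi,\tau)$ by $\xi=1/x$ and
$\tau=Dx^e$. By \eqref{eq:spike}, the moments $\nu_2,\dots,\nu_{e+2}$ are
polynomials in these coordinates, and
\begin{equation}\label{eq:chart}
\begin{aligned}
 \nu_k(P)&\equiv\nu_k(Q)&&\pmod{\xi^2}\quad\text{for }k\le e,\\
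 \nu_{e+1}(P)&\equiv\nu_{e+1}(Q)+\tau\xi&&\pmod{\xi^2},\\
 \nu_{e+2}(P)&\equiv\nu_{e+2}(Q)+\tau&&\pmod{\xi}.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lm:Charts}
\begin{enumerate}
\item The moments $\nu_2,\dots,\nu_{n+1}$ of a generic $n$-ladder are
algebraically independent over $\bC$.
\item For $n=4$, the map $(a,b,\mu,s_2,s_3)\mapsto(\nu_2,\dots,\nu_6)$ is an
immersion at a generic point of $s_2=s_3=0$.
\item For $n\ge5$ and $e=n$, the map
$(\qq,\xi,\tau)\mapsto(\nu_2,\dots,\nu_{n+2})$ is an immersion at a generic
point of $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=3$, the moments $\nu_2,\nu_3,\nu_4$ generate the same field as the
algebraically independent polynomials $z_0-z_2$, $\sum z_j$, $\sum z_j^2$.

Let $n=4$ and $e\in\{3,4\}$. Suppose that $\deg F\le e+2$ and that the
derivatives of \eqref{eq:chart4} in $a,b,\mu,s_2$, and for $e=4$ also in
$s_3$, vanish at a generic point of $s_2=s_3=0$. The derivatives in $\mu$ and
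the $s_i$ give $[a,b,t]F=\phi_0+\phi_e(t-\mu)^e$. Those in $a$ and $b$ then
give
\[
 \phi_0+\phi_e(a-b)(a-\mu)^{e-1}=-\phi_0+\phi_e(a-b)(b-\mu)^{e-1}=0.
\]
Hence $\phi_0=\phi_e=0$ and $\deg F\le1$. For $e=4$ this is (ii). For $e=3$ it
shows that the Jacobian of $\nu_2,\dots,\nu_5$ in $(a,b,\mu,\eps)$, divided by
$\eps$, is nonzero at $\eps=0$, which gives (i).

For $n\ge5$, by \eqref{eq:chart} the Jacobian of
$\nu_2,\dots,\nu_{n-1},\nu_{e+1},\nu_{e+2}$ at $\xi=0$ is $\tau$ times the
Jacobian of $\nu_2(Q),\dots,\nu_{n-1}(Q)$. The latter is nonzero by induction.
Taking $e=n-1$ we get (i), and taking $e=n$ we get (iii).
\end{proof}

\subsection{Uniqueness among polygons with constant heights}

\begin{proposition}\label{Pp:Ladder}
Let $P$ be a generic $n$-ladder over a field $\Omega\supset\bC$, and let $P'$
be an $n$-gon over $\Omega$ whose heights belong to $\bC$. If
$\nu_k(P')=\nu_k(P)$ and $\bar\nu_k(P')=\bar\nu_k(P)$ for all $k\le n+2$, then
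$P'$ is a cyclic shift of $P$.
\end{proposition}

We argue by induction from $n-2$ to $n$. By Lemma~\ref{Lm:Charts}(i), the
abscissas $\zz'$ of $P'$ are algebraically independent, and each of them
actually occurs in $\nu_{P'}$. In particular, $P'$ has no two consecutive
horizontal edges.

\begin{proof}[Proof for $n=3$]
By \eqref{eq:tri} and (A), the triangles $P$ and $P'$ have the same multisets
of abscissas and of heights. After a cyclic shift $P'$ is a ladder. Then
$\nu_2$ gives $z_0'-z_2'=z_0-z_2$, so $P'=P$.
\end{proof}

\begin{proof}[Proof for $n=4$]
By \eqref{eq:four} and (A), the heights of $P'$ include $0,1,4$. For
$N=t(t-1)(t-4)$ we have $\bar\nu_{P'}(N)=0$. As the $z_j'$ are independent,
the four slopes $[w_j',w_{j+1}']N$ are equal. Thus $N$ agrees on the heights
of $P'$ with an affine function having this slope. That function has three
zeros, so it vanishes. Hence all the heights lie in $\{0,1,4\}$, and no edge
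is horizontal, because the zeros of $N$ are simple.

So two opposite vertices have the same height. After a cyclic shift, $P'$ has
abscissas $u',a',v',b'$ and
\[
 \nu_{P'}=(a'-b')\bigl(\al[a',b',u']+\beta[a',b',v']\bigr),
\]
where $\al\beta\ne0$, and $\al+\beta>0$ is the height of $v'$ minus that of
$u'$. Put $\gamma=(\beta u'+\al v')/(\al+\beta)$. Comparing $\nu_2$ and
$\nu_3/\nu_2$, we get
\begin{equation}\label{eq:23}
 (\al+\beta)(a'-b')=4(a-b),\qquad a'+b'+u'+v'-\gamma=a+b+\mu.
\end{equation}

Extend the $\eps$-adic absolute value of $\bC(a,b,\mu)(\eps)$ to $\Omega$. Let
$M$ be $\prod(t-z_j')$ divided by its largest coefficient. Then
$\nu_P(t^iM)=0$ for $i=0,1,2$. Passing to residues and using (A), we see that
$M^\circ$ vanishes at $a,b,\mu$. So three of the $z_j'$ are bounded, with the
residues $a,b,\mu$. By \eqref{eq:23} the fourth is bounded too, and its
residue is $\gamma^\circ$.

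If the fourth one were $a'$ or $b'$, the linear form $(a'-b')^\circ$ would
involve all of $a,b,\mu$, contrary to \eqref{eq:23}. So it is $u'$ or $v'$,
whence $u'^\circ=v'^\circ$. Now \eqref{eq:23} forces $a'^\circ=a$,
$b'^\circ=b$, $u'^\circ=v'^\circ=\mu$ and $\al+\beta=4$. Thus $P'$ is a ladder
with the same residue as $P$. By Lemmas \ref{Lm:Charts}(ii)
and~\ref{Lm:Hensel}, the two ladders have the same
$(a,b,\mu,\eps^2,\eps^3)$, and so they coincide.
\end{proof}

\begin{proof}[Proof for $n\ge5$]
Use for $P$ the coordinates $(\qq,\xi,\tau)$ with $e=n$, and extend the
$\xi$-adic absolute value of $\bC(\qq,\tau)(\xi)$ to $\Omega$. Thus $|x|>1$
and $|D|=|x|^{-n}$. By \eqref{eq:spike} and \eqref{eq:chart}, all the moments
in the statement are bounded. Their residues are the moments of $Q$, except
that $\nu_{n+2}(P)^\circ=\nu_{n+2}(Q)+\tau$.

Two functions of the moments will measure the spike. First, let
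$N=\prod_{i=0}^{p-1}(t-i^2)^2$. For every multiple $G$ of $N$,
\begin{equation}\label{eq:width}
 \bar\nu_P(G)=-D\,G(p^2)/\eta^2.
\end{equation}
Second, let $\Pi$ be the irreducible polynomial relation between the moments
$\nu_2,\dots,\nu_{n-1},\nu_{n+1}$ of $(n-2)$-ladders. By
Lemma~\ref{Lm:Charts}(i), its derivative in the last variable takes at $Q$ a
nonzero value $\kappa\in\bC(\qq)$. Write $\Pi(P)$ for the value of $\Pi$ on
the corresponding moments of $P$. Taylor's formula and \eqref{eq:spike} give
\begin{equation}\label{eq:Pi}
 \Pi(P)=Dx^{n-1}\bigl(\kappa+o(1)\bigr).
\end{equation}

Let $r$ be the number of near vertices of $P'$. Lemma~\ref{Lm:Near} applies to
$P'$, since its heights are constants. We first exclude every value of $r$
other than $n-1$.

\smallskip\noindent\emph{Case $r\le n-3$.} By Lemma~\ref{Lm:Near}, the $r+1$
algebraically independent elements $\nu_2(Q),\dots,\nu_{r+2}(Q)$ are complex
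polynomials in the residues of $r$ abscissas. This is impossible.

\smallskip\noindent\emph{Case $r=n-2$.} The same argument, applied to
$\nu_2(Q),\dots,\nu_{n-1}(Q)$, shows that the residues of the near abscissas
are algebraically independent and that every near vertex lies on a near edge.
Moreover, $\rho=\nu_{P'}-\nu_{P'}^{\rm near}$ satisfies $\rho(t^k)=o(1)$ for
$k\le n$. We have $\rho(1)=0$, and $\rho(t)=0$ because $\rho(t)\in\bC$. Let
$X,Y$ be the far abscissas, with $|X|\ge|Y|$.

If the far vertices are adjacent, then
$\rho=\al_1[y_1,X]+\al_2[X,Y]+\al_3[Y,y_2]$. Here $y_1,y_2$ are distinct near
abscissas, and $\al_i\in\bC$ have zero sum. For $F=(t-y_1)(t-X)(t-Y)$ we get
\[
 \al_3(y_2-y_1)(y_2-X)=\rho(F)=\rho(t^3)-(y_1+X+Y)\rho(t^2).
\]
The right-hand side has absolute value less than $|X|$, so $\al_3=0$. Then
$\rho(t^2)=\al_1(y_1-Y)$, so $\al_1=\al_2=0$. This gives consecutive
horizontal edges, a contradiction.

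If they are not adjacent, then
\[
 \rho=\al_1[y_1,X]+\al_2[y_2,X]+\al_3[y_3,Y]+\al_4[y_4,Y]
\]
with four distinct near abscissas $y_i$. Here $\sum\al_i=0$ and
$(\al_1,\al_2)\ne(0,0)$. One computes
$\rho\bigl((t-Y)t^3\bigr)=\sum\al_iy_i^3+(X-Y)B$, where
\[
 B=(\al_1+\al_2)X^2+(\al_1y_1+\al_2y_2)X+\al_1y_1^2+\al_2y_2^2.
\]
Since $|B|\ge|X|$ and $|\rho((t-Y)t^3)|<|Y|$, it follows that $X-Y=o(1)$. But
$\rho(t^2)=(\al_1+\al_2)(X-Y)+\sum\al_iy_i$. Hence $\sum\al_iy_i^\circ=0$,
again a contradiction.

\smallskip\noindent\emph{Case $r=n$.} The residues of
$\nu_2,\dots,\nu_{n-1},\nu_{n+2}$ are algebraically independent, so
$\zz'^\circ$ has transcendence degree at least $n-1$. By \eqref{eq:width}, the
complex linear form $\ell(\zz')=\bar\nu_{P'}(N)$ has absolute value $|D|$.
Therefore $\ell\ne0$, and $\zz'^\circ$ is a generic point of the hyperplane
$\ell=0$. Now $\Pi(P')$ is a complex polynomial in $\zz'$, and it vanishes at
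$\zz'^\circ$ by \eqref{eq:Pi}. So it is divisible by $\ell$, and
$|\Pi(P')|\le|D|$. This contradicts \eqref{eq:Pi}.

\smallskip\noindent\emph{Case $r=n-1$.} Let $x'$ be the far abscissa. Cut off
the triangle formed by this vertex and its neighbours, and let $D'$ be its
determinant \eqref{eq:tri}. As $\nu_{n+2}(P')$ is bounded, $|D'x'^n|\le1$. The
coefficient of $x'$ in $D'$ is the difference of the heights of the two
neighbours, so this difference is zero. Thus the triangle is a spike; let
$\eta'$ and $Q'$ be its data.

By \eqref{eq:spike}, $Q'^\circ$ and $Q$ have the same $\nu_k,\bar\nu_k$ for
$k\le n$. By induction we may number the vertices so that $Q'$ is a ladder and
$Q'^\circ=Q$. Then \eqref{eq:Pi} holds for $P',D',x'$ as well. Comparing the
values of $\Pi$ and of $\nu_{n+2}$, we find
\[
 \frac{D'x'^{\,n-1}}{Dx^{n-1}}=1+o(1),\qquad \frac{D'x'^{\,n}}{Dx^n}=1+o(1),
\]
and hence $D'/D=1+o(1)$.

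If $\omega'$ is the height of the far vertex, then
$\bar\nu_{P'}(G)=-D'G(\omega')/\eta'^2$ for all multiples $G$ of $N$. Compare
this with \eqref{eq:width} for $G=N$ and $G=tN$. We obtain $\omega'=p^2$, so
that $\eta'>0$, and $D'/\eta'^2=D/\eta^2$. Hence $\eta'=\eta$, which means
that the spike is attached at the top vertex of $Q'$. Thus $P'$ is a ladder,
and its coordinates have the residue $(\qq,0,\tau)$. Lemmas
\ref{Lm:Charts}(iii) and~\ref{Lm:Hensel} give $P'=P$.
\end{proof}

\section{The field of moments and its Galois closure}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Consider the map
\[
 \mathcal M=(\nu_3,\dots,\nu_{n+2},\bar\nu_2,\dots,\bar\nu_{n+2})\colon
 \bC^{2n}\to\bC^{2n+1},
\]
and let $K$ be the field generated by its components. By Lemmas \ref{Lm:Bal}
and~\ref{Lm:Conormal}, $\mathcal M$ is an immersion at a generic ladder. So
the closure of its image is a hypersurface, with an irreducible equation
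$R=0$. This proves the last assertion of the theorem. It also shows that an
algebraic closure $\Omega$ of $\bC(\zz,\ww)$ is algebraic over $K$.

Let $P=(\zz,\ww)$, let $\si$ be any automorphism of $\Omega$ over $K$, and put
$P'=\si(P)$. We will show that $P'$ is a cyclic shift of $P$. Then every such
$\si$ fixes $\bC(\zz,\ww)^{\bZ_n}$, so the inclusions
$K\subset\FF_n\subset\bC(\zz,\ww)^{\bZ_n}$ are equalities.

Evaluating the derivatives of $R$ at $\mathcal M(P)$, set
\[
 F=\sum_{k=3}^{n+2}\frac{\partial R}{\partial\nu_k}\,t^k,\qquad
 G=\sum_{k=2}^{n+2}\frac{\partial R}{\partial\bar\nu_k}\,t^k.
\]
This pair is nonzero, and it balances $P$ by the chain rule and
Lemma~\ref{Lm:Bal}. Its coefficients lie in $K$, so it balances $P'$ too.

The order of vanishing at the vector of ladder heights defines an absolute
value on $\bC(\zz)(\ww)$, trivial on $\bC(\zz)$. Extend it to $\Omega$. Then
$P^\circ$ is a generic ladder. By Lemma~\ref{Lm:Conormal} we can rescale
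$(F,G)$ so that its coefficients are bounded, $F^\circ=0$ and $G^\circ=G_0$.

The components of $\Phi_{t^{n+2}}(w,w')$ are forms of degree $n$ with no
common zero other than the origin. Indeed, if $w\ne w'$, a common tangent
would give $w^{n+1}=w'^{\,n+1}$ and $w^{n+2}=w'^{\,n+2}$, which is impossible.
If $w=w'$, one gets $w^n=0$. Consequently the system $\Phi_{G_0}=0$ has
finitely many solutions, and they all lie in $\bC^2$. It also follows that
\[
 \|\Phi_G(w,w')\|=\|(w,w')\|^n\qquad\text{whenever }\|(w,w')\|>1.
\]
On the other hand, since $F^\circ=0$,
\[
 \|\Phi_F(z,z')\|<\max(1,|z|,|z'|)^n\qquad\text{for all }z,z'.
\]

Apply these estimates to an edge of $P'$ with ends $(z,w)$ and $(z',w')$. If
the edge is near, then $w,w'$ are bounded and
$\Phi_{G_0}(w^\circ,w'^\circ)=0$, so $w^\circ,w'^\circ\in\bC$. If only the
first end is near, then $|w'-w|<|z'|=|z'-z|$. Hence Lemma~\ref{Lm:Near}
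applies to $P'$. If $r$ is the number of its near vertices, then
$\nu_2(P^\circ),\dots,\nu_{r+2}(P^\circ)$ are complex polynomials in the
residues of $r$ abscissas. For $r<n$ this contradicts
Lemma~\ref{Lm:Charts}(i).

Thus all the vertices of $P'$ are near, $P'$ is bounded, and the heights of
$P'^\circ$ belong to $\bC$. By Proposition~\ref{Pp:Ladder},
$P'^\circ=P^\circ$ after a cyclic shift. As $\mathcal M$ is an immersion at
$P^\circ$, Lemma~\ref{Lm:Hensel} gives $P'=P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cr:Ring}]
The algebra $\bC[\zz,\ww]^{\bZ_n}$ has finitely many generators. By
Theorem~\ref{Th:Main} they are fractions of elements of $A_n$, and we take for
$\Delta_n$ a common denominator. This proves (i). Invariant polynomials
separate the orbits of a finite group, and a polygon with fewer vertices can
be viewed as an $n$-gon with repeated vertices. Hence (ii) follows.
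\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cr:Galois}]
We have
\[
 \nu_3=\sum_jw_j\,(z_{j-1}-z_{j+1})(z_{j-1}+z_j+z_{j+1}).
\]
If $(\si_1,\si_2)\in S_n\times S_n$ fixes $\nu_3$, unique factorization of the
coefficients gives $\si_1(j\pm1)=\si_2(j)\pm1$ and $\si_1(j)=\si_2(j)$. So the
stabilizer of $\nu_3$ is $\bZ_n$. This subgroup contains no nontrivial normal
subgroup of $S_n\times S_n$, since $S_n$ has trivial centre. All the claims
now follow from Theorem~\ref{Th:Main} and the Galois correspondence.
\end{proof}

\section{The least number of generators}\label{sec:min}

Suppose that a set $\mathcal S$ of $2n$ moments taken from
$\nu_2,\nu_3,\bar\nu_3,\dots$ generates $\FF_n$. By Theorem~\ref{Th:Main} they
are algebraically independent, and the generic fibre of the map
$\pi\colon\bC^{2n}\to\bC^{2n}$ which they define is a single $\bZ_n$-orbit.

\begin{proof}[Proof of Theorem~\ref{Th:Min} for $n=3$]
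By \eqref{eq:tri}, every moment is $D$ times an element of $H$. So the ratios
of the elements of $\mathcal S$ generate a field $K_0\subset H$, and
$\FF_3=K_0(\nu)$ with $\nu\in\mathcal S$ transcendental over $K_0$. The cyclic
shift $\si$ of the heights alone is an automorphism of $\FF_3$ over $K_0$ of
order $3$. Hence it acts on $\nu$ by a M\"obius transformation. From
$D+\si D+\si^2D=0$ we get $\nu+\si\nu+\si^2\nu=0$. If the transformation moved
$\infty$, the three summands would have distinct poles. So it is affine, and
the same identity gives $\si\nu=\zeta\nu$ for a primitive cube root of unity
$\zeta$. Then $\si D=\zeta D$, which is false because $D$ has real
coefficients.
\end{proof}

From now on $n\ge4$. Let $V$ be the $2n$-dimensional space spanned by the
pairs $(t^k,0)$ with $\nu_k\in\mathcal S$ and $(0,t^k)$ with
$\bar\nu_k\in\mathcal S$. Let $V(Q)\subset V$ consist of the pairs balancing a
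polygon $Q$.

The \emph{restriction} of $(F,G)$ to a line $\la=\{w=sz+c\}$, $s\ne0$, is the
polynomial $F_\la(t)=F(t)-s^{-2}G(st+c)$, taken modulo affine functions. An
edge on $\la$ with abscissas $x,y$ is balanced if and only if
$\Phi_{F_\la}(x,y)=0$. Suppose that a subspace of $V(Q)$ has a $d$-dimensional
restriction to the line of an edge. By (B), inserting a generic vertex on this
edge imposes $\min(2,d)$ conditions on the subspace.

Let $V^\la\subset V$ be the kernel of the restriction. The two components of a
nonzero element of $V^\la$ have the same degree $k\ge3$, and the ratio of
their leading coefficients is $s^{k-2}$. Hence $\dim V^\la\le n$, and
$V^\la\cap V^{\la'}=0$ for two lines with generic slopes.

\begin{lemma}\label{Lm:Pencil}
For a generic $(n-1)$-gon $Q$, the space $V(Q)$ is two-dimensional, and its
restriction to the line of each edge is injective.
\end{lemma}

\begin{proof}
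We first show that $\mathcal S$ has rank $6$ on triangles. The $\nu_k$ are
invariant under $\ww\mapsto\ww+\al\zz+\beta\mathbf1$, so at most $2n-2$ of
them are algebraically independent. The same holds for the $\bar\nu_k$. By
symmetry we may therefore assume that $\mathcal S$ contains four moments
$\nu_k$ and two moments $\bar\nu_k$, all with $k\ge3$.

The former have a nonzero Jacobian in $(D,z_1,z_2,z_3)$ when $D\ne0$ and the
$z_j$ are distinct and positive. Otherwise, by \eqref{eq:tri}, a nontrivial
combination of the four monomials, minus an affine function, would have three
positive double zeros, contrary to Descartes' rule of signs. So at a generic
triangle, a tangent vector killed by $\mathcal S$ has $d\zz=0$ and $dD=0$,
whence $d\ww\in\langle\mathbf1,\zz\rangle$. Also $dh_k(\ww)=dh_l(\ww)=0$ for
some $k>l\ge1$. These conditions force $d\ww=0$ generically, since at
$\ww=(1,0,0)$ the two gradients are $(k,1,1)$ and $(l,1,1)$.

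Thus, by Lemma~\ref{Lm:Bal}, the formula $\dim V(Q)=2n-2k$ for a generic
$k$-gon holds when $k=3$. Suppose that it holds for some $k\le n-2$. Then
$\dim V(Q)\ge4$, and the kernels of the restrictions to two edges meet
trivially. So one of these restrictions has rank at least $2$, and subdividing
that edge lowers the dimension by $2$. By semicontinuity the formula holds for
$k+1$. This proves the first claim.

The second claim is an open condition, so one example with
$V(Q)\cap V^\la=0$ is enough. Take a generic triangle having two vertices on
$\la$, with abscissas $a,b$, and the third vertex $(x,sy+c)$. A pair
$(F,G)\in V^\la$ balances it if and only if $\Phi_F(x,a)=\Phi_F(y,a)$ and
$\Phi_F(x,b)=\Phi_F(y,b)$. Divide by $x-y$ and put $y=x$. By \eqref{eq:T} and
(B), the solutions form a space of dimension at most $n-4$. The restriction of
$V^\la$ to another side is injective. Inserting $n-4$ generic vertices on that
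side therefore leaves only the zero solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Min} for $n\ge4$]
Fix a generic $(n-1)$-gon $Q_0$. By Lemmas \ref{Lm:Bal} and~\ref{Lm:Pencil},
the moments from $\mathcal S$ embed a neighbourhood of $Q_0$ as a submanifold
of codimension $2$ in $\bC^{2n}$. Choose local coordinates
$(\mathbf y,f_1,f_2)$ in which it is given by $f_1=f_2=0$. At the image of
$Q_0$, the differentials $df_1,df_2$ form a basis of $V(Q_0)$.

Choose an edge of $Q_0$, lying on a line $\la$ and having abscissas $z_1,z_2$.
The $n$-gons obtained by inserting a vertex with abscissa $x$ into this edge
of a nearby $(n-1)$-gon $Q$, not necessarily on its line, have local
coordinates $(Q,x,D)$. Here $D$ is the determinant of the added triangle. Both
functions $f_i\circ\pi$ are divisible by $D$. By \eqref{eq:tri}, at $Q=Q_0$
\[
 f_i\circ\pi=D\,\psi_i(x)+O(D^2),
\]
where $\psi_i(x)=[z_1,x,z_2]F_\la$ for the pair $(F,G)=df_i$. By
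Lemma~\ref{Lm:Pencil} the polynomials $\psi_1,\psi_2$ are linearly
independent. So for generic $\theta\in\bC$ there is a non-critical point $x_0$
of $\psi_2/\psi_1$ with the value $\theta$ and with $\psi_1(x_0)\ne0$. Then
$(\mathbf y,f_1,f_2/f_1)\circ\pi$ maps a neighbourhood of $(Q_0,x_0,0)$
biholomorphically onto a neighbourhood of $(\mathbf y(Q_0),0,\theta)$.

Do this for two different edges and the same $\theta$. The two degenerate
$n$-gons have different sets of vertices, so they have neighbourhoods which
are disjoint modulo $\bZ_n$. Yet the images of these neighbourhoods under
$\pi$ contain a common nonempty open set. Thus the generic fibre of $\pi$
contains at least two orbits, a contradiction.
\end{proof}

\section{Examples and illustrations}\label{sec:ex}

\subsection{Quadrilaterals}
Let $\gamma$ be the abscissa of the intersection point of the diagonals of a
quadrilateral. Cutting along one diagonal gives
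\[
 \sum_{k\ge0}\nu_{k+2}\,t^k=\nu_2\,\frac{1-\gamma t}{\prod_{j=1}^4(1-z_jt)}.
\]
Take the logarithm. Corollary~\ref{Cr:Ring} then says that a generic
quadrilateral in $\bC$ is determined by its area and the four numbers
$z_1^k+z_2^k+z_3^k+z_4^k-\gamma^k$, $1\le k\le4$.

\subsection{The area as a primitive element}
Let $n$ be even. Replace $z_j$ by $z_{j+2}$ for odd $j$, and $w_j$ by
$w_{j+2}$ for even $j$. This substitution preserves
$\nu_2=\sum(z_jw_{j+1}-z_{j+1}w_j)$, as noted in
\cite[Proposition~3.2]{BFS}. It is not a cyclic shift, so it moves $\nu_3$.
Hence $H(\nu_2)$ is a proper subfield of $\FF_n$, and $2((n-1)!)^2$ is the
degree of this subfield. For $n=4$ the two degrees are $72$ and $144$.
Similarly, for triangles Corollary~\ref{Cr:Galois} gives a Galois group of
order $36$, in place of the order $288$ stated in \cite[Section~5]{BFS}.

\section{Further outlook}

\noindent 1. Our proof gives neither the relation $R$ nor the denominator
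$\Delta_n$ explicitly. What is the degree of $R$, and can a polygon be
recovered efficiently from $m_0,\dots,m_n$?

\smallskip\noindent 2. The examples of \cite{BS} show that genericity cannot
be omitted in general. What is the least $d$ such that $m_0,\dots,m_d$
distinguish \emph{all} convex $n$-gons?

\smallskip\noindent 3. Which other sets of $2n+1$ moments generate $\FF_n$?
The estimates in Section~\ref{sec:main} use the fact that $F$ and $G$ have the
same degree bound.

\end{document}
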